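\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\rn{\mathbb R}\def\cn{\mathbb C}
\def\a{\mathfrak a}\def\b{\mathfrak b}\def\c{\mathfrak c}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\ii{\mathfrak i}
\def\k{\mathfrak k}\def\n{\mathfrak n}\def\p{\mathfrak p}
\def\q{\mathfrak q}\def\s{\mathfrak s}\def\t{\mathfrak t}
\def\T{\mathcal T}
\def\ip#1#2{\langle #1,#2\rangle}
\def\SL{\mathbf{SL}}\def\GL{\mathbf{GL}}\def\SO{\mathbf{SO}}
\def\SU{\mathbf{SU}}\def\Sp{\mathbf{Sp}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}\DeclareMathOperator{\dv}{div}

\begin{document}

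\title[Independent harmonic morphisms from symmetric spaces]
{On the number of independent harmonic morphisms from symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct, on every irreducible Riemannian symmetric space of non-compact type, a globally defined orthogonal harmonic family whose rank is close to half the dimension. We prove that this rank is the largest possible, even locally, apart from two classical series and two exceptional spaces. For those we prove that it is the largest possible among families of algebraic type. Furthermore we show that every compact normal homogeneous space of dimension at least two carries non-constant local complex-valued harmonic morphisms.
\end{abstract}

\maketitle

\section{Introduction}

A complex-valued function on a Riemannian manifold is a \emph{harmonic morphism} when it is harmonic and its gradient is isotropic. Its regular fibres are then \emph{minimal submanifolds} of codimension two. The equations are over-determined, and even a homogeneous manifold may have no non-constant local solutions, see \cite{BW,GS3}.

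Gudmundsson and Svensson conjectured that every irreducible Riemannian symmetric space of dimension $m\ge2$ carries local solutions, and global ones if it is of non-compact type. In \cite{GS2} they proved this for
$$\SL_n(\rn)/\SO(n),\qquad \SU^*(2n)/\Sp(n),$$
their compact duals and the spaces $G^\cn/G$ of type IV. In \cite{GS3} they settled all remaining cases except $G_2/\SO(4)$ and its dual, and the proof was completed by Burstall \cite{Bur}.

Here we ask how many independent solutions can be combined. An \emph{orthogonal harmonic family} is a set of harmonic morphisms with mutually orthogonal gradients. Its \emph{rank} is the largest dimension of the span of these gradients at a point. A family of rank $k$ yields harmonic morphisms depending on an arbitrary holomorphic function of $k$ variables. The conjecture says that rank $1$ is attained, and the rank can never exceed $m/2$.

For an irreducible symmetric space $M^m$ of non-compact type put
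$$\delta(M)=\begin{cases}
\lfloor (p-1)/4\rfloor & \text{for }\SO_0(p,q)/\SO(p)\times\SO(q),\ p\le q,\\
\lfloor p/2\rfloor & \text{for }\Sp(p,q)/\Sp(p)\times\Sp(q),\ p\le q,\\
1 & \text{for }E_7^7/\SU(8),\\
2 & \text{for }E_8^8/\SO(16),\\
0 & \text{for all other spaces,}
\end{cases}$$
and
$$h(M)=\begin{cases} m/2 & \text{if $M$ is Hermitian,}\\
\lfloor (m-1)/2\rfloor-\delta(M) & \text{otherwise.}\end{cases}$$

\begin{theorem}\label{theo:main}
Let $M$ be an irreducible Riemannian symmetric space of non-compact type.
\begin{enumerate}
\item[(i)] There is a globally defined submersion $M\to\cn^{h(M)}$ whose components form an orthogonal harmonic family of algebraic type.
\item[(ii)] If $\delta(M)=0$, then every orthogonal harmonic family on an open subset of $M$ has rank at most $h(M)$.
\item[(iii)] If $\delta(M)>0$, then every such family has rank at most $h(M)+\delta(M)$, and at most $h(M)$ if it is of algebraic type.
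\end{enumerate}
\end{theorem}

Algebraic type means that the gradients span an algebraic distribution, see Definition \ref{defi:alg}. We have not been able to decide whether this hypothesis can be dropped from (iii). It is not needed for any of the spaces treated in \cite{GS2}. For these we obtain the exact maxima
$$\Big\lfloor\frac{n^2+n-4}4\Big\rfloor\ \ (n\ge3),\qquad
\Big\lfloor\frac{2n^2-n-2}2\Big\rfloor,\qquad
\Big\lfloor\frac{\dim G-1}2\Big\rfloor,$$
where \cite{GS2} gives ranks $1$, at most $2n-1$, and $(\dim G-\operatorname{rank}G)/2$, respectively. On $G_2^2/\SO(4)$, where \cite{Bur} gives rank $1$, the maximum is $3$. The compact duals are covered by Theorem \ref{theo:compact}.

As in \cite{GS3} and \cite{Bur} we work on the solvable Iwasawa group $NA$. The solutions found there come from a single simple root, or from isotropic vectors in the Lie algebra of $A$. We keep the latter ingredient, and replace the former by a parabolic subgroup with Hermitian boundary component, using its whole nilradical. The resulting maps are akin to the $NA$-equivariant Schubert fibrations of Huckleberry and Wolf \cite{HW}. Part (i) is classical for Hermitian spaces, and for real hyperbolic spaces it is contained in \cite{GS3}.

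Recently Gudmundsson and Munn \cite{GM} extended local existence to isotropy irreducible spaces, and to compact normal homogeneous spaces which are not spherical. In the last section we show that the condition of being non-spherical can be removed.

For the structure theory and classification of symmetric spaces we refer to \cite{Hel} and \cite{Kna}.

\section{Harmonic Morphisms}

Let $M^m$ be a real analytic Riemannian manifold. We extend the metric $\ip{\cdot}{\cdot}$ complex bilinearly to $T^\cn M$, and $\perp$ always refers to this bilinear form. We write $\tau$ for the Laplacian and $\kappa(\phi,\psi)=\ip{\grad\phi}{\grad\psi}$. A set of complex-valued functions is an orthogonal harmonic family if
$$\tau(\phi)=0\ \ \text{and}\ \ \kappa(\phi,\psi)=0$$
for all its members $\phi,\psi$. Such functions are real analytic. Their gradients span an isotropic subspace $V$ at each point. Since $V\cap\bar V=0$, we have $\dim V\le m/2$.

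Let $V\subset T^\cn M$ be a real analytic isotropic distribution such that $V^\perp$ is involutive. Choose a local frame $v_1,\dots,v_k$ for $V$ and vector fields $w_j$ with $\ip{v_i}{w_j}=\delta_{ij}$. For a section $X$ of $V$, with dual $1$-form $X^\flat$, put
$$\T(X)=\dv X-\sum_j dX^\flat(v_j,w_j).$$
By involutivity $dX^\flat$ vanishes on $V^\perp\times V^\perp$. The sum is therefore the trace of a pairing of $V$ with $T^\cn M/V^\perp=V^*$, and does not depend on the choices made. Moreover
$$\T(fX)=f\T(X)+X(f)-\sum_jv_j(f)\ip X{w_j}=f\T(X).$$

\begin{definition}
An isotropic distribution $V$ is said to be \emph{admissible} if $V^\perp$ is involutive and $\T=0$.
\end{definition}

The next lemma is a form of the known description of pseudo harmonic morphisms by cosymplectic $f$-structures, see \cite{Lou,Slo}.

\begin{lemma}\label{lemm:adm}
A real analytic distribution $V$ is admissible if and only if it is locally spanned by the gradients of an orthogonal harmonic family. In that case all functions with gradient in $V$ are harmonic, and any real analytic $U\subset V$ with $U^\perp$ involutive is admissible.
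\end{lemma}

\begin{proof}
By the holomorphic Frobenius theorem, $V^\perp$ is involutive if and only if $V$ is locally spanned by gradients. If $\grad\phi$ lies in $V$, then $\T(\grad\phi)=\tau(\phi)$. All the statements now follow from the linearity of $\T$ over functions.
\end{proof}

\section{Symmetric spaces}

Let $M=G/K$ be a Riemannian symmetric space of non-compact type, where $G$ is connected with trivial centre. Let $\theta$ be the Cartan involution and $\g=\k\oplus\p$. The metric comes from an invariant form $B$ on $\g$ which is positive definite on $\p$ and negative definite on $\k$. Fix an Iwasawa decomposition $G=NAK$, with positive restricted roots $\Sigma^+$, simple roots $\Pi$, root spaces $\g_\alpha$ and multiplicities $m_\alpha$. Put $2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$.

We identify $M$ with the group $S=NA$. On its Lie algebra $\s=\a\oplus\n$ the metric is
$$\ip{H+X}{H'+X'}=B(H,H')-\tfrac12B(X,\theta X').$$
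An element $\lambda\in\a^*$ is extended by zero on $\n$, and $H_\lambda\in\a$ denotes its dual vector. The operators $\ad H$, $H\in\a$, are symmetric on $\s$.

A subspace $V\subset\s^\cn$ defines a left-invariant distribution. If $V$ is isotropic, choose a basis with $\ip{v_i}{\bar v_j}=\delta_{ij}$ and put
$$\zeta_V=\sum_j[v_j,\bar v_j]\in\n^\cn,\qquad \xi_V=\zeta_V-2H_\rho.$$
These vectors do not depend on the basis. For left-invariant fields we have $\dv X=-2\rho(X)$ and $dX^\flat(Y,Z)=-\ip X{[Y,Z]}$, so $\T(X)=\ip X{\xi_V}$. Hence \emph{an isotropic subspace $V$ is admissible if and only if $V^\perp$ is a subalgebra containing $\xi_V$.}

\begin{proposition}\label{prop:global}
If $V\subset\s^\cn$ is admissible of dimension $k$, then there is a submersion $M\to\cn^k$ whose components form an orthogonal harmonic family with gradients spanning $V$.
\end{proposition}

\begin{proof}
Let $S^\cn$ be the simply connected group with Lie algebra $\s^\cn$. Since it is solvable, its connected Lie subgroups are closed and simply connected \cite[\S3.18]{Var}. Adding the members of a full flag of ideals $\ii_t$ to $V^\perp$ gives subalgebras
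$$\s^\cn=\h_0\supset\h_1\supset\dots\supset\h_k=V^\perp,$$
each of codimension one in the preceding one. Let $Q_j$ be the corresponding connected subgroups. If $\h_j=V^\perp+\ii_t$ and $\h_{j+1}=V^\perp+\ii_{t-1}$, then for $Y\in\ii_t\setminus\ii_{t-1}$ the group $\exp\cn Y$ acts transitively on the simply connected curve $Q_j/Q_{j+1}$. Thus $(z,x)\mapsto\exp(zY)x$ is a biholomorphism $\cn\times Q_{j+1}\to Q_j$, and by induction $S^\cn/Q_k\cong\cn^k$.

The components of $S\to S^\cn/Q_k$ have independent differentials and are annihilated by $V^\perp$. Their gradients therefore span $V$, and Lemma \ref{lemm:adm} applies. The map is a submersion because $V\cap\bar V=0$.
\end{proof}

Let $\cn(S)$ be the field of functions generated by the matrix entries of $\Ad(x)\in\GL(\g)$, $x\in S$. A local analytic function is \emph{algebraic} if it is algebraic over $\cn(S)$. Equivalently, it is algebraic over the entries of the Cartan embedding $gK\mapsto\Ad(g)\theta\Ad(g)^{-1}$, since these generate a subfield of the same transcendence degree $m$.

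\begin{definition}\label{defi:alg}
An orthogonal harmonic family of rank $k$ is of \emph{algebraic type} if, on some open set, its gradients span a $k$-dimensional distribution whose Pl\"ucker coordinates in a left-invariant frame have algebraic ratios.
\end{definition}

This includes the families of Proposition \ref{prop:global}. It also includes all families whose members are linear combinations of algebraic functions and their logarithms.

\section{The general construction}

In this section we produce large admissible subspaces from parabolic subalgebras. For $\Theta\subset\Pi$ let $\a_\Theta$ be the span of the $H_\alpha$, $\alpha\in\Theta$, and let $\a^\Theta$ be its orthogonal complement in $\a$. The weight decomposition under $\a^\Theta$ reads
$$\s=\s_\Theta\oplus\a^\Theta\oplus\n^\Theta,\qquad \n^\Theta=\bigoplus_{\lambda\ne0}\n_\lambda.$$
Here $\s_\Theta$ is the sum of $\a_\Theta$ and the $\g_\alpha$ with $\alpha\in\Sigma^+\cap\operatorname{span}\Theta$. It is the Iwasawa algebra of a totally geodesic symmetric subspace $M_\Theta$, whose half sum of positive roots is $\rho_\Theta=\rho|_{\a_\Theta}$. We call $\Theta$ \emph{Hermitian} if $M_\Theta$ is a Hermitian symmetric space or a point.

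Let $o(\Theta)$ be the number of spaces $\n_\lambda$ of odd dimension. For Hermitian $\Theta\ne\Pi$ and $d=\dim\a^\Theta$ put
\begin{equation}\label{eq:k}
k(\Theta)=\frac{\dim\s_\Theta}2+\sum_\lambda\Big\lfloor\frac{\dim\n_\lambda}2\Big\rfloor+\Big\lfloor\frac{d-1}2\Big\rfloor
=\Big\lfloor\frac{m-1-o(\Theta)}2\Big\rfloor .
\end{equation}

\begin{theorem}\label{theo:constr}
If $\Theta\neq\Pi$ is Hermitian, then $\s^\cn$ contains an admissible subspace of dimension $k(\Theta)$.
\end{theorem}

\begin{proof}
Write the centralizer of $\a^\Theta$ in $\g$ as $\k_\Theta\oplus\p_\Theta\oplus\a^\Theta$, where $\k_\Theta\subset\k$ and $\p_\Theta$ is tangent to $M_\Theta$. Let $\p^-\subset\p_\Theta^\cn$ be the $(0,1)$-space of an invariant complex structure. Then $\q=\k_\Theta^\cn\oplus\p^-$ is a parabolic subalgebra of $(\k_\Theta\oplus\p_\Theta)^\cn$, and $V_0=\q\cap\s_\Theta^\cn$ is the $(0,1)$-distribution of $M_\Theta$. Holomorphic functions on a K\"ahler manifold form an orthogonal harmonic family. Hence $V_0$ is admissible for $M_\Theta$. It is its own orthogonal space in $\s_\Theta^\cn$, so
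\begin{equation}\label{eq:V0}
\zeta_{V_0}-2H_{\rho_\Theta}\in V_0 .
\end{equation}

The solvable algebra $V_0$ lies in a Borel subalgebra $\b=\b_K\oplus\p^-$ of $\q$. The Borel subalgebra $\b_K$ of $\k_\Theta^\cn$ contains a maximal abelian subalgebra $\t$ of $\k_\Theta$, and $(\t\oplus\a^\Theta)^\cn$ is a Cartan subalgebra of $\g^\cn$. Choose $Z\in i\t$ such that $\ad Z$ has no positive eigenvalue on $\b$, and no non-zero weight of $\t$ on $(\n^\Theta)^\cn$ vanishes at $Z$. The signs of the eigenvalues of $\ad Z$ give a splitting
$$(\n^\Theta)^\cn=\n^-\oplus\n^0\oplus\n^+ .$$
As $\t$ acts skew-symmetrically, $\n^-$ is isotropic, conjugate to $\n^+$ and orthogonal to $\n^0$. A non-zero intersection $\n^0\cap\n_\lambda^\cn$ is a root space of $\g^\cn$, hence a line. It follows that $\dim\n^-=\sum_\lambda\lfloor\frac12\dim\n_\lambda\rfloor$.

Let $W$ be an isotropic subspace of $(\a^\Theta\cap\ker\rho)^\cn$ of dimension $\lfloor(d-1)/2\rfloor$, and let $W'$ be its orthogonal space in $(\a^\Theta)^\cn$. Then
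$$V=V_0\oplus W\oplus\n^-$$
is isotropic of dimension $k(\Theta)$, and
$$V^\perp=V_0\oplus W'\oplus\n^-\oplus\n^0 .$$
This is a subalgebra, because $\n^-\oplus\n^0$ is a subalgebra normalized by $\b$ and $\a^\Theta$, and $\a^\Theta$ commutes with $V_0$. Finally
$$\xi_V=(\zeta_{V_0}-2H_{\rho_\Theta})-2(H_\rho-H_{\rho_\Theta})+\zeta_{\n^-}.$$
The first term lies in $V_0$ by \eqref{eq:V0}, and the second lies in $W'$. Computing the third with eigenvectors of $\ad Z$ shows that it lies in $\n^0$. Thus $\xi_V\in V^\perp$.
\end{proof}

\begin{example}
Let $x_1,x_2,x_3$ be the rows of $x\in\SL_3(\rn)$ and put $\phi_{kl}=\ip{x_k}{x_l}$. Let $ux_1+vx_2$ be the orthogonal projection of $x_3$ onto the span of $x_1,x_2$. Then
$$z=\Big(\phi_{12}+i\sqrt{\phi_{11}\phi_{22}-\phi_{12}^2}\Big)\Big/\phi_{22},\qquad w=v+zu$$
form an orthogonal harmonic family of rank $2$ on $\SL_3(\rn)/\SO(3)$. Indeed, $z$ is a holomorphic coordinate on $M_\Theta=\rn H^2$, and the metric on the $(u,v)$-planes is proportional to $|dv+z\,du|^2$. The function $z$ is the one found in \cite{GS2}.
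\end{example}

\section{The irreducible symmetric spaces}

In this section we choose $\Theta$ for each space in Cartan's list.

\begin{proposition}\label{prop:cases}
If $M$ is irreducible and not Hermitian, then $h(M)$ is the maximum of $k(\Theta)$ over the Hermitian subsets $\Theta\subset\Pi$.
\end{proposition}

\begin{proof}
By \eqref{eq:k} we have $k(\Theta)\le\lfloor(m-1)/2\rfloor$, with equality if $o(\Theta)=0$, or if $o(\Theta)=1$ and $m$ is even. We first list the cases where equality is attained directly.

(a) For the spaces of type IV, $\SU^*(2n)/\Sp(n)$ and $E_6^{-26}/F_4$, all multiplicities are even, so $o(\emptyset)=0$. For the Cayley hyperbolic plane they are $8$ and $7$, so $o(\emptyset)=1$ and $m=16$.

(b) For $\SL_n(\rn)/\SO(n)$ take diagonal blocks of size two, and one of size one if $n$ is odd. Then $M_\Theta$ is a product of hyperbolic planes, and each $\n_\lambda$ has dimension $4$ or $2$.

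(c) For $G_2^2/\SO(4)$ let $\Theta$ consist of the short simple root. The $\n_\lambda$ have dimensions $4$ and $1$, and $m=8$.

(d) For the groups $F_4^4$, $E_6^2$, $E_7^{-5}$, $E_8^{-24}$ the restricted root system is $F_4$. The long roots have multiplicity $1$ and the short roots have multiplicity $\mu=1,2,4,8$, so $m=16+12\mu$. Take $\Theta$ of type $C_3$. Then $M_\Theta$ is the Hermitian space of $\Sp(3,\rn)$, $\SU(3,3)$, $\SO^*(12)$ or $E_7^{-25}$. The $\n_\lambda$ have dimensions $8+6\mu$ and $1$.

In the remaining cases we minimize $o(\Theta)$.

(e) For the split groups $E_6^6$, $E_7^7$, $E_8^8$ we have $m=42,70,128$. Here $\Theta$ is Hermitian exactly when its elements are mutually orthogonal, and then $|\Theta|\le4$. The product $w$ of the reflections in $\Theta$ is an involution permuting the roots in each $\n_\lambda$. It fixes at most one of them, namely one orthogonal to $\Theta$. So $o(\Theta)$ is the number of positive roots orthogonal to $\Theta$.

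In the coordinates of \cite{Bou}, let $\Theta$ consist of $e_2\pm e_1$ and $e_4-e_3$, together with $e_6-e_5$ for $E_7$ and $E_8$. The positive roots orthogonal to $\Theta$ are the first one, three and four, respectively, of
$$e_3+e_4,\qquad e_5+e_6,\qquad e_8-e_7,\qquad e_8+e_7.$$
This gives $k(\Theta)=20,33,61$. For $E_7$, $E_8$ and any Hermitian $\Theta$, the map $-w$ belongs to the Weyl group and fixes $\a_\Theta$. It is therefore a product of reflections in roots orthogonal to $\Theta$. As it equals $-1$ on $\a^\Theta$, these roots span $\a^\Theta$. Hence $o(\Theta)\ge3$ and $o(\Theta)\ge4$, respectively.

(f) For $\Sp(p,q)$ the factors of $M_\Theta$ belong to groups $\SU^*(2n)$ and $\Sp(p',q')$, so only $\Theta=\emptyset$ is Hermitian. The positive roots of odd multiplicity are the $p$ roots $2e_i$. Thus $k(\emptyset)=2pq-1-\lfloor p/2\rfloor$.

(g) For $\SO_0(p,q)$ the Levi subgroups are locally
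$$\GL_{n_1}(\rn)\times\dots\times\GL_{n_l}(\rn)\times\SO(p',q'),\qquad (p',q')\neq(1,1).$$
The Hermitian ones have all $n_i\le2$, and either $p'\in\{0,2\}$ or $(p',q')=(1,2)$. The weights $\lambda_i\pm\lambda_j$, $2\lambda_i$ and $\lambda_i$ have multiplicities $n_in_j$, $\binom{n_i}2$ and $n_i(p'+q')$. Suppose that $s$ of the $n_i$ equal $2$ and $b$ of them equal $1$, and let $\varepsilon\in\{0,1\}$ be the parity of $p+q$. Then $p=2s+b+p'$ and $o(\Theta)=s+b(b-1)+b\varepsilon$, that is,
$$2\,o(\Theta)=p-p'+b(2b-3+2\varepsilon).$$
For $p=1$ we get $o(\emptyset)=\varepsilon$ and $k(\emptyset)=\lfloor(q-1)/2\rfloor$. For $p=2$ the space is Hermitian. For $p\ge3$ the minimum is attained with $p'=2$ and $b\le1$. With $t=\lfloor(p-1)/2\rfloor$, it equals $t$ if $pq$ is even and $t-1$ if $pq$ is odd. In both cases
$$k(\Theta)=\lfloor(pq-1)/2\rfloor-\lfloor t/2\rfloor=h(M).\qedhere$$
\end{proof}

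\section{Upper bounds}

In this section we show that the families constructed above are optimal. We begin with a local rigidity result. Its proof goes through the equality of the scalar and $*$-scalar curvatures of a balanced Hermitian metric. This identity is classical, see \cite{Gau}, and \cite{HL} contains related arguments on compact manifolds.

\begin{theorem}\label{theo:rigid}
Let $M^m$ be a symmetric space of non-compact type, not necessarily irreducible. If an open subset of $M$ carries an orthogonal harmonic family of rank $m/2$, then $M$ is Hermitian.
\end{theorem}

\begin{proof}
After shrinking the open set, the gradients $X_j=\grad\phi_j$ of $m/2$ members form a frame for a distribution $V=V^\perp$. Let $J$ be the orthogonal almost complex structure equal to $-i$ on $V$.

The expression $\ip{\nabla_{X_i}X_j}{X_l}$ is symmetric in $i,l$ and skew in $j,l$, so it vanishes. Hence $\nabla_VV\subset V$. For a section $Y$ of $V$ we have $(\nabla_XJ)Y=-(J+i)\nabla_XY$. This lies in $\bar V$, and vanishes if $X\in V$. Expanding in a frame adapted to $V\oplus\bar V$, we conclude that
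\begin{equation}\label{eq:quad}
\sum_{a,b}\ip{(\nabla_{e_a}J)e_b}{(\nabla_{e_b}J)e_a}=0
\end{equation}
for any real orthonormal frame $e_a$. The divergence of $JX_j=-iX_j$ gives $\ip{\dv J}{X_j}=i\tau(\phi_j)=0$. So the real vector field $\dv J=\sum_a(\nabla_{e_a}J)e_a$ vanishes.

Now take the divergence of $\sum_b(\nabla_{e_b}J)Je_b=-J\dv J=0$. By \eqref{eq:quad}, the Ricci identity and $\dv J=0$, we get
$$0=\sum_{a,b}\ip{(\nabla^2_{e_a,e_b}J)Je_b}{e_a}=\sum_{a,b}\ip{[R(e_a,e_b),J]Je_b}{e_a}.$$
Identify a tangent space with $\p$, so that $\ip{R(X,Y)Z}W=-B([X,Y],[Z,W])$. With $D_{ab}=[Je_a,Je_b]-[e_a,e_b]\in\k$, the last equation says that $\sum B([e_a,e_b],D_{ab})=0$. Since $Je_a$ is also an orthonormal basis, this is equivalent to $\sum B(D_{ab},D_{ab})=0$.

As $B$ is definite on $\k$, we obtain $[JX,JY]=[X,Y]$ on $\p$. Then $\ip{[Z,JX]}{JY}=\ip{[Z,X]}Y$ for all $Z\in\k$. Thus $J$ commutes with the isotropy representation, and $M$ is Hermitian.
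\end{proof}

Let $T_0$ be a maximal torus of the centralizer of $\a$ in $K$. It acts on $\s$ by isometric automorphisms.

\begin{proposition}\label{prop:limit}
If an open subset of $M$ carries an orthogonal harmonic family of algebraic type and rank $k$, then $\s^\cn$ contains a $T_0$-invariant admissible subspace of dimension $k$.
\end{proposition}

\begin{proposition}\label{prop:invariant}
Let $M$ be irreducible with $\delta(M)>0$, and let $V\subset\s^\cn$ be a $T_0$-invariant admissible subspace. Then $\dim V\le k(\Theta)$ for some Hermitian $\Theta$.
\end{proposition}

These two results are proved in Appendices \ref{app:limit} and \ref{app:invariant}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $M$ is Hermitian, its $(0,1)$-distribution is admissible of dimension $m/2$. Otherwise Theorem \ref{theo:constr} and Proposition \ref{prop:cases} give an admissible subspace of dimension $h(M)$. So (i) follows from Proposition \ref{prop:global}.

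Every family has rank at most $m/2$. If $M$ is not Hermitian, Theorem \ref{theo:rigid} improves this to $\lfloor(m-1)/2\rfloor=h(M)+\delta(M)$. This proves (ii) and the first part of (iii). The second part follows from Propositions \ref{prop:limit}, \ref{prop:invariant} and \ref{prop:cases}.
\end{proof}

\section{The compact dual cases}

Let $M^*$ be a compact dual of $M=G/K$. A germ of an analytic function at the base point of $M$ extends holomorphically to $G^\cn/K^\cn$, and then restricts to a germ on $M^*$. By the duality principle of \cite{GS1}, a finite set of germs is an orthogonal harmonic family on $M$ if and only if the dual set is one on $M^*$.

\begin{theorem}\label{theo:compact}
Let $M^*$ be an irreducible symmetric space of compact type with non-compact dual $M$. Each point of $M^*$ has a neighbourhood carrying an orthogonal harmonic family of rank $h(M)$. No open subset carries one of rank greater than $h(M)+\delta(M)$.
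\end{theorem}

\begin{proof}
Duality preserves linear independence of differentials at the base point, and both spaces are homogeneous. Now apply Theorem \ref{theo:main}.
\end{proof}

In particular the maximal rank is exactly $h(M)$ for $\SU(n)/\SO(n)$, $\SU(2n)/\Sp(n)$ and all compact simple Lie groups.

\section{Normal homogeneous spaces}

In \cite{GM} harmonic morphisms are obtained as quotients of two highest weight functions of the same weight, which is why spherical spaces are excluded. Here we use a single such function and define the solution implicitly, in the manner of Jacobi, see \cite[Chapter 9]{BW}.

\begin{theorem}
Let $M=G/H$ be a normal homogeneous space of a compact connected Lie group, with $\dim M\ge2$. Then each point $p\in M$ has a neighbourhood carrying a submersive complex-valued harmonic morphism.
\end{theorem}

\begin{proof}
If all irreducible summands of $L^2(M)$ are one-dimensional, then $M$ is a flat torus and the claim is clear. Otherwise let $f$ be a highest weight vector in a summand of larger dimension. Then $f^2$ is also a highest weight vector, and both are eigenfunctions of the Casimir operator. As in \cite[Lemma 6.1]{GM}, this gives constants $\lambda,\mu$ with
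\begin{equation}\label{eq:eigen}
\tau(f)=\lambda f,\qquad\kappa(f,f)=\mu f^2 .
\end{equation}
The function, the metric and these equations extend holomorphically to $G^\cn/H^\cn$.

A nowhere vanishing regular function on a connected algebraic group is a multiple of a character \cite{Ros}. Hence $f$ has zeros on $G^\cn/H^\cn$. Near a generic zero we have $f=F^j$ with $dF\neq0$, and $F$ satisfies \eqref{eq:eigen} with new constants $\lambda,\mu$. After a translation by $G^\cn$ we may assume that this zero is $p$.

Choose $Z\in\g$ whose Killing field does not annihilate $F$ at $p$, and put $F_z(x)=F(\exp(zZ)x)$ for small $z\in\cn$. Each $F_z$ satisfies \eqref{eq:eigen}. Writing a dot for $\partial/\partial z$, we get $\kappa(F_z,\dot F_z)=\mu F_z\dot F_z$. The equation $F_{\phi(x)}(x)=0$ defines a function $\phi$ near $p$ with $\phi(p)=0$. Differentiation gives, at $z=\phi(x)$,
$$\dot F_z\grad\phi=-\grad F_z,$$
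$$\dot F_z\,\tau(\phi)=-\tau(F_z)-2\kappa(\dot F_z,\phi)-\ddot F_z\,\kappa(\phi,\phi).$$
The first equation shows that $d\phi\ne0$ and $\kappa(\phi,\phi)=\kappa(\dot F_z,\phi)=0$. The second then gives $\tau(\phi)=0$.
\end{proof}

\appendix
\section{}\label{app:limit}

In this section we prove Proposition \ref{prop:limit}. The idea, which is that of Borel's fixed point theorem, is to translate the distribution to infinity along one-parameter subgroups of $S$.

Fix an orthonormal basis $e_1,\dots,e_m$ of $\s$, viewed as left-invariant fields. After reordering it, a $k$-dimensional distribution $V$ has a frame $v_i$, and $V^\perp$ has a frame $u_b$, of the form
$$v_i=e_i+\sum_{b>k}p_{bi}e_b\quad(i\le k),\qquad u_b=e_b-\sum_{i\le k}p_{bi}e_i\quad(b>k).$$
Up to sign, the $p_{bi}$ are ratios of Pl\"ucker coordinates. Taking $w_j=e_j$ in the definition of $\T$, admissibility reads
\begin{equation}\label{eq:poly}
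\ip{v_i}{v_j}=0,\qquad\ip{v_i}{[u_b,u_c]}=0,\qquad\T(v_i)=0.
\end{equation}
These are polynomial equations over $\cn$ in the $p_{bi}$ and $e_a(p_{bi})$. They make sense over any extension field of $\cn$ on which $\s$ acts by derivations. By the formal computation of Section 2, they do not depend on the chart of the Grassmannian.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $\mathbb F$ be an algebraic closure of $\cn(S)$. Left- and right-invariant vector fields extend uniquely to derivations of $\mathbb F$. By hypothesis there is an admissible $k$-dimensional subspace $V\subset\mathbb F\otimes\s$.

Choose a basis $Z_1,\dots,Z_m$ of $\s$ consisting of root vectors in order of decreasing height, followed by elements of $\a$ on which all roots are integral. Each initial segment spans an ideal. Let $\tilde Z_j$ be the corresponding right-invariant fields. Suppose that the coordinates $p_{bi}$ of $V$ are annihilated by $\tilde Z_1,\dots,\tilde Z_{l-1}$, a condition independent of the chart. We construct an admissible subspace of the same dimension whose coordinates are annihilated by $\tilde Z_l$ as well.

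If $Z_l\in\n$, put $g(t)=\exp(tZ_l)$ and $D=\partial_t$. If $Z_l\in\a$, put $g(t)=\exp((\log t)Z_l)$ and $D=t\partial_t$. Let $\mathbb L$ be the algebraically closed field of Puiseux series in $1/t$ over $\mathbb F$, on which vector fields act coefficientwise. The substitution $f(x)\mapsto f(g(t)x)$ embeds $\cn(S)$ in $\cn(S)(t)$, and so extends to an embedding $\iota:\mathbb F\to\mathbb L$. We have
$$e_a\circ\iota=\iota\circ e_a,\qquad \tilde Z_l\circ\iota=D\circ\iota,\qquad
\tilde Z_j\circ\iota=\sum_{i\le j}c_{ij}(t)\,\iota\circ\tilde Z_i,$$
where $\Ad(g(t))Z_j=\sum_ic_{ij}(t)Z_i$. Indeed, these identities hold on $\cn(S)$, and derivations extend uniquely to algebraic extensions.

Use the chart given by a Pl\"ucker coordinate whose image under $\iota$ has the largest degree in $t$. Then the series $\iota(p_{bi})$ contain no positive powers of $t$. They satisfy \eqref{eq:poly} and are annihilated by $\tilde Z_1,\dots,\tilde Z_{l-1}$, so the same holds for their constant terms. The series $D\iota(p_{bi})$ have no constant term, so these constant terms are also annihilated by $\tilde Z_l$. They are the coordinates of the required subspace.

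After $m$ steps the coordinates are annihilated by all right-invariant fields, and so lie in $\cn$. Hence the set of admissible $k$-dimensional subspaces of $\s^\cn$ is non-empty. By \eqref{eq:poly} it is Zariski closed in the Grassmannian. It is preserved by $T_0$, hence by $T_0^\cn$, which has a fixed point in it by Borel's theorem.
\end{proof}

\section{}\label{app:invariant}

In this section we prove Proposition \ref{prop:invariant}. Thus $G$ is locally $\SO_0(p,q)$, $\Sp(p,q)$, $E_7^7$ or $E_8^8$, and $\Pi$ is not Hermitian. We say that an admissible subspace $U\subset\s^\cn$ is \emph{adapted} to $\Theta\subset\Pi$ if $U\perp\a^\Theta$ and $U_\Theta=U\cap\s_\Theta^\cn$ has dimension $\frac12\dim\s_\Theta$.

\begin{lemma}\label{lemm:adapted}
If $U$ is adapted to $\Theta$, then $U=U_\Theta\oplus\bigoplus_\lambda(U\cap\n_\lambda^\cn)$ and $\Theta$ is Hermitian.
\end{lemma}

\begin{proof}
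The subalgebra $U^\perp$ contains $\a^\Theta$, which acts by symmetric operators and so preserves $U$. This gives the decomposition. Furthermore $U_\Theta=U^\perp\cap\s_\Theta^\cn$ is a subalgebra. For $X\in U_\Theta$ we have $0=\ip X{\xi_U}=\ip X{\zeta_{U_\Theta}-2H_{\rho_\Theta}}$. So $U_\Theta$ is admissible for $M_\Theta$, and Theorem \ref{theo:rigid} applies.
\end{proof}

\begin{lemma}\label{lemm:step}
Let $U$ and $U'=U\oplus\cn v$ be $T_0$-invariant and admissible, with $v\perp\bar U$. Assume that, for some $\gamma\in\Sigma^+$,
\begin{equation}\label{eq:cocycle}
\ip v{[Y,Y']}=\gamma(Y)\ip v{Y'}-\gamma(Y')\ip vY\qquad(Y,Y'\in U^\perp).
\end{equation}
If $U$ is adapted to $\Theta$, then $U'$ is adapted to some $\Theta'$.
\end{lemma}

\begin{proof}
If $v\perp\a^\Theta$, take $\Theta'=\Theta$. Assume from now on that this is not the case.

The vector $v$ lies in $(U+\bar U)^\perp\subset U^\perp$. This space is invariant under conjugation and under $\a^\Theta$, and is orthogonal to $\s_\Theta^\cn=U_\Theta\oplus\bar U_\Theta$. Hence $v=v_0+\sum v_\lambda$, with $v_0\in(\a^\Theta)^\cn$ non-zero and $v_\lambda,\bar v_\lambda\in\n_\lambda^\cn\cap U^\perp$.

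We apply \eqref{eq:cocycle} with $Y\in\a^\Theta$. Taking $Y'\in U_\Theta$ shows that $\gamma$ vanishes on $U_\Theta$. Being real, it vanishes on $\s_\Theta$, so $H_\gamma\in\a^\Theta$. Taking $Y'\in\a^\Theta$ shows that $v_0$ is a multiple of $H_\gamma$. Taking $Y'=\bar v_\lambda$ shows that $v_\lambda=0$ unless $\lambda=\gamma$. After scaling,
$$v=H_\gamma+v',\qquad v'\in\n_\gamma^\cn,\qquad\ip{v'}{v'}=-|\gamma|^2 .$$
The torus $T_0$ preserves $\cn v$ and fixes $H_\gamma$, so it fixes $v'$.

We have $\zeta_{U'}=\zeta_U+[v,\bar v]/\ip v{\bar v}$, and \eqref{eq:cocycle} gives $\ip v{[v,\bar v]}=|\gamma|^2\ip v{\bar v}$. Put $U_1=U\cap\n_{\gamma/2}^\cn$. Comparing $\a^\Theta$-weights, the equation $\ip{\xi_{U'}}v=0$ becomes
\begin{equation}\label{eq:balance}
\ip{2\rho-\gamma}\gamma=\ip{\zeta_{U_1}}{v'}.
\end{equation}
We estimate the two sides in opposite directions.

Let $I$ be the set of positive roots made negative by the reflection $s_\gamma$. This reflection permutes $\Sigma^+\setminus I$, so $\ip{2\rho}\gamma=\sum_{\alpha\in I}m_\alpha\ip\alpha\gamma$, and all the terms are positive. The set $I$ contains every root whose restriction to $\a^\Theta$ is a positive multiple of $\gamma$. Hence
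\begin{equation}\label{eq:lower}
\ip{2\rho-\gamma}\gamma\ge\tfrac12|\gamma|^2\dim\n_{\gamma/2}.
\end{equation}
Equality holds only if $m_\gamma=1$ and $I$ consists of $\gamma$ and the roots occurring in $\n_{\gamma/2}$.

Next we claim that
\begin{equation}\label{eq:upper}
|\ip{\zeta_{U_1}}{v'}|\le|\gamma|^2\dim U_1\le\tfrac12|\gamma|^2\dim\n_{\gamma/2}.
\end{equation}
This is trivial if $\n_{\gamma/2}=0$. Otherwise $\gamma$ is a root of maximal length. For the root systems $D_p$, $E_7$, $E_8$ there is nothing to prove. In $B_p$ no root $\alpha$ satisfies $2\ip\alpha\gamma=|\gamma|^2$ when $\gamma$ is short. For $\Sp(p,q)$, Lemma \ref{lemm:adapted} gives $\Theta=\emptyset$, so $\gamma/2$ is a root.

It follows that $\n_\gamma=\g_\gamma$ and $\n_{3\gamma/2}=0$. The $T_0$-fixed part of $\g_\gamma^\cn$ is a root space of $\g^\cn$, hence a line, and it is invariant under conjugation. Therefore $v'=iX$ with $X\in\g_\gamma$ and $|X|=|\gamma|$. Write $\|Y\|^2=-B(Y,\theta Y)$, which equals $2|Y|^2$ on $\n$. For $e,f\in\n_{\gamma/2}$ we have $[X,f]=0$ and $[X,\theta X]=-\|X\|^2H_\gamma$. This gives
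$$\|[\theta X,f]\|^2=\tfrac12|\gamma|^2\|X\|^2\|f\|^2,$$
and so
$$|\ip{[e,f]}X|=\tfrac12|B(e,[f,\theta X])|\le|\gamma|\,|X|\,|e|\,|f|.$$
A unitary basis of $U_1$ has the form $(e_j+if_j)/\sqrt2$ with $e_j,f_j$ real and orthonormal. Then $\ip{\zeta_{U_1}}{v'}=\sum_j\ip{[e_j,f_j]}X$, and \eqref{eq:upper} follows.

By \eqref{eq:balance}, equality holds throughout \eqref{eq:lower} and \eqref{eq:upper}. In particular $I\subset\operatorname{span}(\Theta\cup\{\gamma\})$. Now the span of $I$ is that of the simple roots occurring in a reduced expression for $s_\gamma$. Hence $\operatorname{span}(\Theta\cup\{\gamma\})=\operatorname{span}\Theta'$ for some $\Theta'\subset\Pi$, and
$$\s_{\Theta'}=\s_\Theta\oplus\rn H_\gamma\oplus\n_{\gamma/2}\oplus\g_\gamma,\qquad\n_\gamma=\g_\gamma,\qquad m_\gamma=1 .$$
The subspace $U_\Theta\oplus U_1\oplus\cn v$ of $\s_{\Theta'}^\cn$ has half the dimension, and $U'\perp\a^{\Theta'}$. Thus $U'$ is adapted to $\Theta'$.
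\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Put $\h=V^\perp$ and $W=V\cap\a^\cn$. The $T_0$-fixed element $\xi_V\in\h$ lies in $-2H_\rho+\n^\cn$. No root vanishes on $H_\rho$, so $\xi_V=\Ad(n)(-2H_\rho)$ for some $n\in N^\cn$. Its centralizer in $\s^\cn$ is $\c=\Ad(n)\a^\cn$, and $\ad\xi_V$ is invertible on $\n^\cn$. Hence
$$\h=(\h\cap\c)\oplus(\h\cap\n^\cn).$$
If two distinct roots $\alpha,\beta$ agreed on $\h\cap\c$, then the real vector $H_{\alpha-\beta}$ would lie in the isotropic space $W$. This is impossible, so $\h\cap\c$ and $\c$ have the same weight spaces in $\n^\cn$. It follows that $\hat\h=\c+\h$ is a $T_0$-invariant subalgebra. Its orthogonal space $\hat V\subset V$ satisfies
$$\hat V\cap\a^\cn=0,\qquad\dim V=\dim\hat V+\dim W .$$

By Lie's theorem, $\n^\cn$ has a full flag of $T_0$-invariant ideals $\ii_t$ of $\s^\cn$. On each quotient $\ii_t/\ii_{t-1}$ the algebra $\s$ acts by a positive root. Since $\hat\h+\n^\cn=\s^\cn$, the spaces $(\hat\h+\ii_t)^\perp$ form a chain from $0$ to $\hat V$. They are $T_0$-invariant, and admissible by Lemma \ref{lemm:adm}.

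Let $U\subset U'$ be consecutive distinct members of this chain. Then $U^\perp=U'^\perp\oplus\cn Y_0$ with $Y_0\in\ii_t$ and $\ii_{t-1}\subset U'^\perp$. For some $\gamma\in\Sigma^+$ we have $[Y,Y_0]\equiv\gamma(Y)Y_0$ modulo $\ii_{t-1}$, and this implies \eqref{eq:cocycle}. The zero subspace is adapted to $\emptyset$. By Lemma \ref{lemm:step} and induction, $\hat V$ is adapted to some $\Theta$, which is Hermitian by Lemma \ref{lemm:adapted}.

An element of $W$ is orthogonal to $\hat V_\Theta$. Its $\a_\Theta^\cn$-component therefore lies in $\hat V_\Theta\cap\a^\cn=0$. It is also orthogonal to $\xi_V$, so $W\subset(\a^\Theta\cap\ker\rho)^\cn$. As $\rho$ does not vanish on $\a^\Theta$, we get $\dim W\le\lfloor(d-1)/2\rfloor$. Finally each $\hat V\cap\n_\lambda^\cn$ is isotropic, and so has dimension at most $\lfloor\frac12\dim\n_\lambda\rfloor$. By Lemma \ref{lemm:adapted} and \eqref{eq:k}, $\dim V\le k(\Theta)$.
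\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} P. Baird and J. C. Wood, \emph{Harmonic morphisms between Riemannian manifolds}, London Math. Soc. Monogr. \textbf{29}, Oxford Univ. Press (2003).

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann (1968).

\bibitem{Bur} F. E. Burstall, \emph{Harmonic Riemannian submersions between Riemannian symmetric spaces of noncompact type}, Bull. Lond. Math. Soc. \textbf{56} (2024), 3634--3642.

\bibitem{Gau} P. Gauduchon, \emph{La 1-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{GM} S. Gudmundsson and T. J. Munn, \emph{Complex-valued harmonic morphisms on isotropy irreducible homogeneous spaces}, arXiv:2612.13304.

\bibitem{GS1} S. Gudmundsson and M. Svensson, \emph{Harmonic morphisms from the Grassmannians and their non-compact duals}, Ann. Global Anal. Geom. \textbf{30} (2006), 313--333.

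\bibitem{GS2} S. Gudmundsson and M. Svensson, \emph{On the existence of harmonic morphisms from certain symmetric spaces}, J. Geom. Phys. \textbf{57} (2007), 353--366.

\bibitem{GS3} S. Gudmundsson and M. Svensson, \emph{Harmonic morphisms from solvable Lie groups}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 389--408.

\bibitem{Hel} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press (1978).

\bibitem{HL} L. Hern\'andez-Lamoneda, \emph{Curvature vs. almost Hermitian structures}, Geom. Dedicata \textbf{79} (2000), 205--218.

\bibitem{HW} A. T. Huckleberry and J. A. Wolf, \emph{Schubert varieties and cycle spaces}, Duke Math. J. \textbf{120} (2003), 229--249.

\bibitem{Kna} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser (2002).

\bibitem{Lou} E. Loubeau, \emph{Pseudo harmonic morphisms}, Internat. J. Math. \textbf{8} (1997), 943--957.

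\bibitem{Ros} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. \textbf{12} (1961), 984--988.

\bibitem{Slo} R. Slobodeanu, \emph{Pseudo-harmonic morphisms with low dimensional fibers}, arXiv:math/0411251.

\bibitem{Var} V. S. Varadarajan, \emph{Lie groups, Lie algebras, and their representations}, Springer (1984).

\end{thebibliography}

\end{document}
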